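\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\de}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\hocolim}{\operatorname*{hocolim}}

\title{Empty walls and the scanning theorem\\ for summable labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $A$ be a partial framed $n$-monoid, and let $M$ be a compact connected
$n$-manifold. By a theorem of Salvatore the scanning map
$C(M,\de M;A)\to\Gamma(M;B_nA)$ is a weak equivalence, provided that $M$ has a
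boundary or $A$ has a homotopy inverse. We give a short proof. In a family of
parallel hypersurfaces a finite configuration leaves almost all empty, and
where one of them is empty, restriction of configurations is a projection up to
homotopy. The $n$-fold delooping of $A$ is not used, and comes out as a
corollary.
\end{abstract}

\section*{Introduction}

Models of mapping spaces made of particles go back to May \cite{May} and Segal
\cite{Segal}. McDuff \cite{McDuff} and B\"odigheimer \cite{Bodig} passed from
Euclidean space to manifolds, and Kallel \cite{Kallel} studied particles that
collide and add their labels in a commutative way. Salvatore removed
commutativity by taking labels in a partial algebra $A$ over the framed
Fulton-MacPherson operad. His main result \cite[Theorem 6.6]{Sal} identifies
the resulting configuration space with a space of sections. It is now called
nonabelian Poincar\'e duality.

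Salvatore's proof has three stages. Restriction of configurations is shown to
be a quasifibration, by the criterion of Dold and Thom. Then $A$ is delooped $n$
times, one coordinate after another. Finally these deloopings serve as fibers
in an induction on handles. The first stage is delicate. It calls for a
deformation that lowers the number of particles, together with a lift to the
total space. Such a deformation must deal at once with particles about to leave
the manifold, particles about to collide, and labels about to vanish.

Miller \cite{Miller} has extended this method, and has also deduced a version
for bar constructions from B\"odigheimer's theorem. The proofs by Lurie
\cite{Lurie}, Ayala and Francis \cite{AF}, and Nariman \cite{Nariman} start
from a highly connected space instead of a monoid. To reach Salvatore's
statement from them one needs the recognition principle, a comparison of
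models, and a further argument for labels without inverses.

We drop the second stage, and replace the first by the following observation.
Call the slices of a collar \emph{walls}. On the configurations that miss a
given wall, restriction is a projection up to homotopy. These configurations do
not form an open set, since a particle with a small label can appear anywhere.
They do so \emph{before} the labels are summed and the trivial ones erased, and
this is enough to recover the configuration space from them as a homotopy
colimit. No deformation has to be lifted. To find the homotopy fiber of
restriction we only stretch an interval and move one or two particles along a
path. The results that we quote are general facts of topology, apart from the
construction of the Fulton-MacPherson spaces.

The ingredients all have precedents. Cutting along empty hyperplanes is due to
Segal \cite{Segal}, and is familiar from cobordism categories \cite{GRW}.
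Proposition \ref{walls} is a form of the descent property of factorization
homology \cite{Lurie,AF}. The closest arguments are those of Knudsen
\cite[\S6.2]{Knudsen}, who obtains McDuff's fiber sequence for non-summable
labels from a homotopy colimit, and of Kupers \cite{Kupers}, who cuts along
spheres to extend Gromov's theorem on microflexible sheaves to closed
manifolds. The idea of Lemma \ref{add} is in \cite{McDuff} and
\cite[Lemma 6.1]{Sal}. The double induction of the last section comes from
immersion theory; compare \cite{Gromov,McDuff}. What we add is the direct use of
walls in Salvatore's spaces, and the shorter proof that results.

The paper is arranged as follows. The first section recalls the configuration
spaces and proves the point-set facts that we need. In the second section we
introduce walls and compute the homotopy fiber of restriction. The third
section contains the induction, which gives both parts of Salvatore's theorem
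at once.

\medskip

\noindent{\bf Theorem \ref{main}.} {\em Let $A$ be a partial framed $n$-monoid
with well-pointed completion $\hat A$, and let $M$ be a compact connected
$n$-manifold. If $\de M\neq\emptyset$, or if $\pi_0\hat A$ is a group, then
$s:C(M,\de M;A)\to\Gamma(M;B_nA)$ is a weak equivalence.}

\medskip

The condition on the base point is part of the cofibrancy used in \cite{Sal}
(Remark \ref{good}), and it cannot be omitted (Remark \ref{rational}). The
delooping $C(\R^n;A)\simeq\Omega^nB_nA$ of a monoid with inverses follows in
Corollary \ref{deloop}.

\section{Configurations with summable labels}

Spaces are compactly generated and weak Hausdorff, and cofibrations are closed
Hurewicz cofibrations. Manifolds are smooth and may have corners. Their
dimension is $n\geq1$ unless stated otherwise.

We recall the Fulton-MacPherson space $C_k(L)$ of a manifold $L$
\cite{Markl,Sinha}. Its elements consist of $k$ ordered particles, each with a
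\emph{location} in $L$, together with infinitesimal data where locations
coincide. In charts it is modelled on the semialgebraic set $C_k(\R^n)$. The
group $\Sigma_k$ acts freely, particles can be forgotten, and embeddings of
manifolds act continuously. The locus where two locations coincide is a union
of closed faces, one for each set $J$ of at least two particles. On this face
$J$ forms a \emph{cluster}: the face is a bundle over $C_{k-|J|+1}(L)$, whose
fiber $F_n(|J|)$ records the shape of the cluster.

The spaces $F_n(k)$ form an operad, and a \emph{framed $n$-monoid} is an algebra
$A$ over $fF_n=F_n\rtimes GL(n)$. It has a unit $a_0$, and $\pi_0A$ is a monoid.
Let $fC_k(L)$ be the space of configurations with a tangent frame at each
particle, and put
$$X_k(L)=\bigl(fC_k(L)\times_{GL(n)^k}A^k\bigr)/\Sigma_k .$$
This is a bundle over $C_k(L)/\Sigma_k$ with fiber $A^k$.

\begin{defi} {\rm\cite{Sal}} \label{conf}
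The space $\Psi(L)=C(L,\de L;A)$ is the quotient of $\coprod_kX_k(L)$ by the
following reductions:
\begin{enumerate}
\item replace a cluster by one particle, whose label is the sum given by the
operad action;
\item forget a particle labelled by $a_0$;
\item forget a particle located in $\de L$.
\end{enumerate}
\end{defi}

We allow $L$ to be noncompact. Particles vanish at the boundary, but not at an
open end. The space $C(L;A)$ is defined by the first two reductions alone, and
$B_nA=\Psi(I^n)$.

In a \emph{partial} framed $n$-monoid the sum is defined only on a subspace
$Comp\subset fF_n(A)$. The completion $\hat A$ is the reflexive coequalizer of
$fF_n(Comp)\rightrightarrows fF_n(A)$. The functor $fC(L)\otimes_{fF_n}-$
preserves reflexive coequalizers, because finite powers do. It turns this one
into the coequalizer of $fC(L)\otimes Comp\rightrightarrows fC(L)\otimes A$,
which is the definition of $C(L;A)$. Thus $A$ and $\hat A$ have the same
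configuration spaces, before and after reduction 3. By definition $A$ has a
homotopy inverse when $\hat A$ has one, and then $\pi_0\hat A$ is a group. So
we may replace $A$ by $\hat A$, and we do so in all proofs.

\begin{rem} \label{good}
Our standing assumption is that $\{a_0\}\subset\hat A$ is a cofibration, not
necessarily an equivariant one. For total monoids this is required in
\cite[4.13, 4.15]{Sal}. Partial monoids are assumed there to be \emph{good}, and
this is used in the following form: each stage of the filtration by the number
of particles is a neighbourhood deformation retract of the next (see the proofs
of 4.13 and 6.1 in \cite{Sal}). We understand goodness in this sense. It implies
our assumption, because the empty configuration is then a nondegenerate base
point of $C(\R^n;A)$, and shrinking to the origin retracts this space onto
$\hat A$. The wording of \cite[Definition 5.4]{Sal} puts no condition on the base
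point, and under that wording alone the theorem fails, by Remark
\ref{rational}.
\end{rem}

Let $R_k(L)\subset X_k(L)$ be the set of elements that admit a reduction.

\begin{lem} \label{filtration}
The inclusion $R_k(L)\subset X_k(L)$ is a cofibration, and $\Psi(L)$ is the
colimit of spaces $\Psi_k(L)$, where $\Psi_0(L)=X_0(L)$ is a point and
$$\Psi_k(L)=\Psi_{k-1}(L)\cup_{R_k(L)}X_k(L).$$
\end{lem}

\begin{proof}
Over a small open set $O\subset C_k(L)/\Sigma_k$ the pair $(X_k,R_k)$ is the
product of pairs $(O,O')\times(A,a_0)^k$. Here $O'$ is the closed set where two
locations coincide or one lies in $\de L$. Using charts we can take $O$ and $O'$
to be locally compact semialgebraic sets. Such a pair can be triangulated
\cite{Loj}, so the product is a cofibration. An inclusion that is a cofibration
over each member of a numerable open cover is a cofibration \cite{Dold}. As
$C_k(L)/\Sigma_k$ is paracompact, the first claim follows.

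Sum the particles at each location, and then forget those labelled by $a_0$ or
located in $\de L$. By the axioms of an algebra, the result is unchanged by any
reduction. Hence each class has exactly one irreducible representative. Once
the particles are ordered, $R_k$ is a finite union of closed sets, on each of
which one reduction is a continuous map to some $X_j$ with $j<k$. By uniqueness
these maps glue to an attaching map $R_k\to\Psi_{k-1}$. Inductively the pushout
$\Psi_k$ is the quotient of $\coprod_{j\leq k}X_j$ by the reductions, and we
pass to the colimit.
\end{proof}

Consider a continuous family of smooth embeddings $e_t:L'\to L$, with $t$ in a
compact Hausdorff space $T$. We call it \emph{open} if all the images are open,
and \emph{proper} if the map $T\times L'\to T\times L$ is proper.

\begin{lem} \label{maps}
\begin{enumerate}
\item Union of configurations, written $x+y$, is a homeomorphism
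$\Psi(L)\times\Psi(L')\to\Psi(L\sqcup L')$.
\item An open family induces a continuous family of maps
$(e_t)_*:\Psi(L')\to\Psi(L)$.
\item A proper family induces a continuous family of restriction maps
$e_t^*:\Psi(L)\to\Psi(L')$, which forget the particles outside $e_t(\Int L')$
and apply $e_t^{-1}$ to the others.
\end{enumerate}
\end{lem}

\begin{proof}
All these operations respect the reductions, and products of quotient maps are
quotient maps. So it suffices to argue on the spaces $X_k$, where 1 and 2 are
clear. For 3, order the particles. For each set $J$ of particles consider the
pairs $(t,x)$ such that the particles of $x$ in $J$ lie in $e_t(L')$ and the
others lie outside $e_t(\Int L')$. These sets form a finite closed cover. On
each of them our map is continuous, since it is represented by keeping the
particles in $J$ and applying $e_t^{-1}$.
\end{proof}

\section{Walls and restriction maps}

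Homotopy colimits preserve weak equivalences and commute with each other.
Pushouts along cofibrations and colimits of sequences of cofibrations are
homotopy colimits. The spaces involved need not be cofibrant
\cite[Appendix A]{DI}. We use two further classical facts.

\begin{thm} {\rm\cite{Segal68}, \cite[Proposition 3.2]{DI}} \label{cover}
Let $\{U_a\}$ be an open cover of a space $X$. Then
$\hocolim_S\bigcap_{a\in S}U_a\to X$ is a weak equivalence, where $S$ ranges
over the nonempty finite sets of indices, ordered by reverse inclusion.
\end{thm}

\begin{thm} {\rm\cite{Puppe}, \cite[Theorem 1.4]{Rezk}} \label{puppe}
Let $p_S:E_S\to B_S$ be a map of diagrams of spaces. Suppose that each arrow
$T\to S$ of the indexing category maps every homotopy fiber of $p_T$ by a weak
equivalence to the corresponding homotopy fiber of $p_S$. Then every homotopy
fiber of each $p_S$ maps by a weak equivalence to the corresponding homotopy
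fiber of $\hocolim_SE_S\to\hocolim_SB_S$.
\end{thm}

\begin{defi}
Let $f:L\to\R$ be continuous. The level of a particle is the value of $f$ at
its location. The walls are the sets $f^{-1}(a)$ with $1<a<2$. For a nonempty
finite set $S\subset(1,2)$ we put $L_S=L-f^{-1}(S)$.
\end{defi}

\begin{prop} \label{walls}
The map $\hocolim_S\Psi(L_S)\to\Psi(L)$ is a weak equivalence.
\end{prop}

\begin{proof}
An element of $X_k(L)$ meets at most $k$ walls. Hence the sets
$X_k(L_{\{a\}})$ form an open cover of $X_k(L)$. Their finite intersections are
the $X_k(L_S)$, and $X_k(L_S)\cap R_k(L)=R_k(L_S)$. By Theorem \ref{cover} the
statement holds with $X_k$ or $R_k$ in place of $\Psi$. By Lemma
\ref{filtration}, $\Psi_k$ is the homotopy pushout of
$\Psi_{k-1}\leftarrow R_k\to X_k$, and $\Psi$ is the homotopy colimit of the
$\Psi_k$, naturally for open inclusions. Since homotopy colimits commute, the
statement follows for each $\Psi_k$ by induction, and then for $\Psi$.
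\end{proof}

\begin{defi} \label{admissible}
The function $f$ is admissible if there is a diffeomorphism
$f^{-1}(0,2)\cong W\times(0,2)$ under which $f$ is the projection, where $W$ is
a compact $(n-1)$-manifold, and if either every component of $W$ has nonempty
boundary or $\pi_0A$ is a group.
\end{defi}

In the rest of this section $f$ is admissible. For $0<a<2$ we write
$\Phi_a=\Psi(\{f<a\})$.

\begin{lem} \label{add}
Let $0<a<b<2$ and $z\in\Psi(W\times(a,b))$. Then the map
$z_*:\Phi_a\to\Phi_b$, $x\mapsto x+z$, is a homotopy equivalence.
\end{lem}

\begin{proof}
Stretching the interval gives an isotopy, through open embeddings, from the
inclusion $\{f<a\}\subset\{f<b\}$ to a diffeomorphism. This proves the lemma
when $z$ is empty, and so whenever $z$ can be joined to the empty configuration
by a path. In general we move the particles of $z$ to distinct levels and add
them one at a time. Thus we may assume that $z$ is a single particle, lying on
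a line $\{w\}\times(0,2)$.

If the component of $w$ has a boundary, we slide $z$ into it, and we are done.
Otherwise $\pi_0A$ is a group. Choose $0<a'<a$ and $b<b'<2$, and give the line a
constant frame. Place on it a particle $z'$ with level in $(a',a)$ and a
particle $z''$ with level in $(b,b')$, both with label inverse in $\pi_0A$ to
that of $z$. Each of $z'+z$ and $z+z''$ is joined to the empty configuration by
letting its two particles collide along the line and moving the sum to $a_0$.
Hence $z_*z'_*:\Phi_{a'}\to\Phi_b$ and $z''_*z_*:\Phi_a\to\Phi_{b'}$ are
homotopy equivalences. So $z_*$ has a right and a left homotopy inverse.
\end{proof}

\begin{prop} \label{fiber}
Let $L^+=\{f\geq1\}$, and let $p:\Psi(L)\to\Psi(L^+)$ be the restriction. For
every $c\in\Psi(L^+)$, written in irreducible form, $x\mapsto x+c$ is a weak
equivalence from $\Phi_1$ to the homotopy fiber of $p$ over $c$.
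\end{prop}

\begin{proof}
Let $a=\min S$. Cutting at the wall $a$ identifies the restriction
$p_S:\Psi(L_S)\to\Psi(L^+_S)$ with a product of maps
$$\Phi_a\times Y_S\longrightarrow Q_a\times Y_S,\qquad
Q_a=\Psi(W\times[1,a)),\quad Y_S=\Psi(L_S\cap\{f>a\}),$$
the second of which is the identity.

The space $Q_a$ is contractible. Indeed, take $1<b<a$. The identity of $[1,a)$
is isotopic through open embeddings to an affine map $u$ onto $[1,b)$, and
through a proper family to an affine map $v$ onto $[b,a)$. The constant map
$v^*u_*$ is therefore homotopic to the identity of $Q_a$. It follows that every
homotopy fiber of $p_S$ projects to $\Phi_a$ by a weak equivalence.

Now let $T\supset S$ and $a'=\min T$. Every path component of the base of $p_T$
contains a point $(\emptyset,y)$. Taking homotopy fibers over this point and
over its image, we get maps
$$\Phi_1\xrightarrow{\;x\mapsto x+y\;}\operatorname{hofib}(p_T)
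\longrightarrow\operatorname{hofib}(p_S)\xrightarrow{\;\simeq\;}\Phi_a .$$
The first map, followed by the projection to $\Phi_{a'}$, adds the empty
configuration. The whole composite adds the part of $y$ below level $a$. Both
are equivalences by Lemma \ref{add}. Hence the first map is a weak equivalence,
and so is the middle one.

Thus Theorem \ref{puppe} applies. By Proposition \ref{walls} for $L$ and $L^+$,
the homotopy fibers of each $p_T$ map by weak equivalences to those of $p$.
Given $c$, let $T$ consist of one wall below all its particles, and use the
first map above with $y=c$.
\end{proof}

\section{The approximation theorem}

Let $M$ be a compact manifold with a Riemannian metric; submanifolds carry the
induced metric. Let $\gamma$ be the bundle over $M$ obtained by applying $\Psi$
to the unit disc of each tangent space. This is the bundle with fiber $B_nA$ of
\cite{Sal}, with the round disc in place of the cube, and $\Gamma(M;B_nA)$ is
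its space of sections.

For a compact Hausdorff space $K$ and a map $g:K\to\Int M$, let $\Gamma(K)$ be
the space of sections of $g^*\gamma$. For small $\ep>0$ the maps
$e_P(v)=\exp_{g(P)}(\ep v)$, with $P\in K$, embed the unit tangent discs in
$\Int M$. We define
$$s_g:\Psi(M)\to\Gamma(K),\qquad s_g(c)(P)=e_P^*(c).$$
By Lemma \ref{maps} this map is continuous, and its homotopy class does not
depend on $\ep$. The \emph{scanning map} $s:C(M,\de M;A)\to\Gamma(M;B_nA)$ is
$s_g$ for the map $g:M\to\Int M$ that pushes the boundary inwards along a
collar, so that $g^*\gamma\cong\gamma$. If $M$ is closed then $g$ is the
identity.

\begin{defi}
We call $M$ scannable if $s_g$ is a weak equivalence for some homotopy
equivalence $g:K\to\Int M$.
\end{defi}

\begin{lem} \label{choice}
If $M$ is scannable, then $s_g$ is a weak equivalence for every homotopy
equivalence $g:K\to\Int M$. Rounding corners does not affect scannability, and
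a disc is scannable.
\end{lem}

\begin{proof}
Pulling back sections along a homotopy equivalence $h:K'\to K$ is a homotopy
equivalence, and $s_{gh}=h^*s_g$. Applied to the two ends of a cylinder, this
shows that $g$ may be changed by a homotopy. Any two choices $g,g'$ satisfy
$g'\simeq gh$ for some such $h$, which proves the first claim.

If $M'\subset M$ is obtained by rounding corners, the inclusion has an inverse
up to isotopy. So the restriction $\Psi(M)\to\Psi(M')$ is a homotopy
equivalence, and it commutes with $s_g$ for $g:K\to\Int M'$. For a disc take
$K$ to be a point. Then $s_g$ is the restriction along an embedding of a disc
in a disc, and such an embedding is isotopic to a diffeomorphism.
\end{proof}

\begin{thm} {\rm\cite[Theorem 6.6]{Sal}} \label{main}
Let $A$ be a partial framed $n$-monoid with well-pointed completion $\hat A$,
and let $M$ be a compact connected $n$-manifold. If $\de M\neq\emptyset$, or if
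$\pi_0\hat A$ is a group, then $s:C(M,\de M;A)\to\Gamma(M;B_nA)$ is a weak
equivalence.
\end{thm}

\begin{proof}
A compact manifold has a finite handle decomposition, and handles of index $n$
can be avoided if it is connected with nonempty boundary \cite{Milnor}. So it
is enough to prove the following claim, for $m<n$, and also for $m=n$ if
$\pi_0\hat A$ is a group:
\begin{quote}
\em Every manifold $M$ built from finitely many handles of index at most $m$,
connected or not, is scannable.
\end{quote}
We use induction on $m$, and for fixed $m$ on the number of handles. The empty
manifold starts both inductions.

Let the last handle have index $i\leq m$. Its cocore has an open neighbourhood
$\R^i\times D^{n-i}$ in $M$. Put $f(x,y)=\min(|x|,3)$ on this neighbourhood and
$f=3$ elsewhere. This function is admissible with $W=S^{i-1}\times D^{n-i}$,
because every component of $W$ has a boundary when $i<n$. Put
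$$M_-=\{f\leq2\},\qquad M_+=\{f\geq1\},\qquad M_0=M_-\cap M_+ .$$
Up to rounding corners, $M_-$ is a disc, $M_+$ is $M$ without its last handle,
and $M_0$ is $S^{i-1}\times D^{n-i+1}$. The latter is empty if $i=0$, and
otherwise has two handles, of indices $0$ and $i-1$. So all three are
scannable, by Lemma \ref{choice} and by induction.

Let $K_-=\{|x|\leq3/2,\ y=0\}$, and let $K_0$ be its boundary sphere. Choose a
compact deformation retract $K_+$ of $\Int M_+$ containing $K_0$, and form the
pushout $K=K_+\cup_{K_0}K_-$. The inclusions of $K_-,K_+,K_0$ in the interiors
of $M_-,M_+,M_0$ are homotopy equivalences. The first two interiors form an open
cover of $\Int M$, and the third is their intersection. Hence the natural map
$g:K\to\Int M$ is a homotopy equivalence.

Scanning with one small $\ep$ gives a strictly commutative map from the left
square below to the right one.
$$\begin{CD}
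\Psi(M) @>>> \Psi(M_-)\\
@VVV @VVV\\
\Psi(M_+) @>>> \Psi(M_0)
\end{CD}
\qquad\qquad\qquad
\begin{CD}
\Gamma(K) @>>> \Gamma(K_-)\\
@VVV @VVV\\
\Gamma(K_+) @>>> \Gamma(K_0)
\end{CD}$$
The left square is homotopy cartesian: Proposition \ref{fiber}, applied to
$L=M$ and to $L=M_-$, identifies the vertical homotopy fibers over all points
compatibly with the same space $\Phi_1$. The right square is homotopy
cartesian, being a pullback of the fibration $\Gamma(K_-)\to\Gamma(K_0)$.
Scanning is a weak equivalence for $M_-$, $M_+$ and $M_0$, and therefore also
for $M$.
\end{proof}

If $A$ is path connected then so is $\hat A$. In that case, for $M$ closed and
parallelizable, the theorem reads $C(M;A)\simeq\Map(M,B_nA)$.

\begin{cor} \label{deloop}
Scanning gives a weak equivalence
$\Psi(\R^i\times D^{n-i})\to\Omega^iB_nA$ for $i<n$. If $\pi_0\hat A$ is a
group this holds for $i=n$ too, so that $C(\R^n;A)\simeq\Omega^nB_nA$.
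\end{cor}

\begin{proof}
Take $M_-$ and $M_0$ as above, for a handle of index $i$. Both are scannable.
So scanning identifies the homotopy fibers of $\Psi(M_-)\to\Psi(M_0)$ and
$\Gamma(K_-)\to\Gamma(K_0)$ over the empty configuration. The first is
$\Phi_1\cong\Psi(\R^i\times D^{n-i})$ by Proposition \ref{fiber}, and the second
is $\Omega^iB_nA$.
\end{proof}

\begin{rem} \label{rational}
The theorem is false without a condition on the base point. Take $n=1$ and the
additive group $A=\Q$, with the topology induced from $\R$. Let $\ell_q$ be the
loop in $B_1A$ along which one particle labelled by $q$ crosses the interval.
Choose rationals $0=t_0<t_1<\cdots$ tending to infinity, with
$t_{j+1}-t_j\to0$. The infinite concatenation
$\lambda=\ell_{t_1-t_0}\ell_{t_2-t_1}\cdots$ is continuous. Its class does not
change under refinement of the sequence, because the homotopy
$\ell_{q+q'}\simeq\ell_q\ell_{q'}$ involves at most two particles, with labels
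in $[0,q+q']$. Any two such sequences have a common refinement. Hence
$\ell_1\lambda\simeq\lambda$, and $\ell_1$ is null-homotopic, as in the
Eilenberg swindle. On the other hand the total label $C(S^1;\Q)\to\Q$ is
continuous, so no path joins a particle labelled by $1$ to the empty
configuration. Thus the scanning map of $S^1$ is not injective on $\pi_0$.
\end{rem}

\end{document}
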